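\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\newcommand{\ot}{\tfrac12}
\newcommand{\hp}{\hat{\pi}}
\newcommand{\tp}{\tilde{\pi}}
\newcommand{\tk}{\tilde{\kappa}}
\newcommand{\eps}{\varepsilon}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}
\newtheorem{assume}{Assumption}

\begin{document}

\title{\textbf{When Does Motivated Reasoning Force Climate Inaction?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{Denter} shows that if voters reason in a motivated way and severe climate change is catastrophic, inaction is the only symmetric equilibrium of an election. His candidates know the state, and his voters infer nothing from a deviation. We analyze the game with general signals, general costs of distorting beliefs, asymmetric and mixed strategies, and candidates who may err. Suppose most voters receive a signal that points in the right direction. Then, for all priors but one, every equilibrium either is pooling or enacts the wrong policy with probability at most a constant times a candidate's error rate. The constant depends neither on the size of the catastrophe nor on the cost of distortion, and the linear rate is optimal. An equilibrium of the second kind exists whenever candidates are fallible and the bound is below one. Hence the uniqueness of inaction, which we extend to asymmetric equilibria, does not survive a small amount of noise. For costless distortions and arbitrary signals, we give a necessary and sufficient condition for inaction to be unavoidable.
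\end{abstract}

\section{Introduction}

\begin{flushright}
\emph{``[\dots] there are returns to an informed political entrepreneur\\
from providing the information to the voters [\dots]''}

\vspace{2mm}
\citet[p.~1400]{Wittman}
\end{flushright}

Evidence of severe climate change is unpleasant, and voters have a reason to discount it. Candidates who want to be elected may then avoid the policies that the evidence calls for, even if they know better. But candidates are also a source of information. A costly proposal from a well-informed candidate tells voters something, including those voters who disregard what they see themselves.

\citet{Denter} formalizes the first of these forces. In his model, severe climate change causes an unavoidable loss $\Delta$, and voters choose how much weight to give their signals so as to raise anticipatory utility. His main result (Proposition~3) has two parts. If $\Delta\ge1$, both candidates propose inaction in the unique equilibrium. If $\Delta<1$, there is also an efficient equilibrium. The result assumes sufficiently precise Gaussian signals, a prior that favors inaction, costless distortion, symmetric strategies and perfectly informed candidates. It also assumes \emph{passive beliefs}: when the candidates unexpectedly disagree, voters keep their prior.

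This paper asks what is true without these restrictions. The last two turn out to be the important ones. Perfectly informed candidates never disagree in equilibrium, so the belief that decides the election is assumed. Once candidates can make mistakes, they can disagree on the equilibrium path, and Bayes' rule determines that belief.

We obtain three results. The first two apply whenever, in each state, most voters receive a signal that favors that state, and the prior does not leave voters exactly indifferent.

First, every equilibrium is either pooling or nearly efficient (Proposition~\ref{prop:main}). If a candidate's error rate is $\eps$, then outside pooling equilibria the wrong policy is enacted with probability at most $K\eps$. The constant $K$ is explicit. It does not depend on $\Delta$, on the cost of distortion or on the precision of voters' signals. If candidates are fallible and $K\eps<1$, such an equilibrium exists and involves no off-path beliefs.

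Second, with perfectly informed candidates and passive beliefs, we list the platforms of all equilibria (Proposition~\ref{prop:passive}). This contains Denter's result and frees it from the assumptions on signals, prior and symmetry. Proposition~\ref{prop:cost} gives the counterpart for costly distortions.

Third, for costless distortions and fallible candidates, we determine exactly when inaction is the only equilibrium (Proposition~\ref{prop:inevitable}). Here priors and signals are arbitrary. With catastrophic losses, denial forces inaction in two situations only. Either candidates can never be confident enough that climate change is severe, or most voters receive reassuring news even when it is severe.

\paragraph{Related Literature:}
The closest work is \citet{Denter}. The payoffs, the model of belief choice and the threshold $\Delta=1$ are his, and our Lemma~\ref{lem:free} adapts his analysis of the voting stage. His Proposition~1 already observes that voters in denial vote informatively if the platforms alone are alarming enough. In his equilibria this never happens. We show that it does happen when candidates are fallible.

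The paper also belongs to the literature on informed candidates facing Bayesian voters. \citet{HL} show that candidates bias their platforms toward the prior. The idea that an unpopular platform becomes credible when it is proposed sparingly appears in their mixed equilibria, and we use it. \citet{LV} and \citet{Gratton} show that voters' own information can discipline candidates, and Gratton also considers imperfectly informed candidates. Relative to these papers, our voters distort their signals in a way that depends on the outcome they expect, and our bound covers asymmetric equilibria uniformly over distortions. \citet{KST} bound welfare from above when the voter has no information of her own. Their argument needs winning probabilities that do not depend on the state, which fails here.

Finally, we build on models of anticipatory utility \citep{BP,BT}. \citet{Levy} and \citet{LY} apply them to elections, and \citet{AB} to persuasion by a sender who can commit. The consistency condition that we impose on a voter's belief is a personal equilibrium in the spirit of \citet{Koszegi}.

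\bigskip
Section~\ref{sec:model} sets up the model and Section~\ref{sec:eq} solves it. Section~\ref{sec:disc} returns to the roles of trust and rhetoric, Section~\ref{sec:ext} contains extensions, and Section~\ref{sec:concl} concludes. The proofs are in the appendix.

\section{The Model}\label{sec:model}

Climate change is mild ($\omega=0$) or severe ($\omega=1$), and $\Pr(\omega=1)=q\in(0,1)$. Two candidates simultaneously commit to policies $p_1,p_2\in\{0,1\}$, each maximizing her probability of winning. A unit mass of voters then elects one of them. Policy $p$ gives every voter
\[
u(p,0)=-p,\qquad u(p,1)=-\Delta-b(1-p),\qquad \Delta,b>0 .
\]
Voting is sincere. A voter with belief $\pi$ supports policy~1 if $\pi>\tp\equiv1/(1+b)$ and policy~0 if $\pi<\tp$. If $\pi=\tp$, she may vote either way. When $p_1=p_2$, each candidate wins with probability $\ot$.

\paragraph{Information.}
All signals are independent given $\omega$. We identify a voter's signal $s\in\mathbb R$ with its log-likelihood ratio, so its distributions in the two states satisfy $dP_1=e^s\,dP_0$. We assume $P_0(s=0)=0$. The share of voters who receive alarming news in state $\omega$ is
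\[
\alpha_\omega\equiv P_\omega(s>0),\qquad\text{so that}\qquad 0<\alpha_0<\alpha_1<1 .
\]
Voters' signals are \emph{regular} if $\alpha_0<\ot<\alpha_1$. The Gaussian signals in \citet{Denter} are regular at every precision.

The two candidates receive identically distributed private signals. A candidate's \emph{type} $\beta$ is her posterior probability of $\omega=1$. It is a nonconstant random variable with mean $q$. Candidates are \emph{perfectly informed} if $\beta=\omega$, and \emph{fallible} if $0<\beta<1$ almost surely. Writing $\Pr_\omega$ for probability in state $\omega$, their \emph{error rate} is
\begin{equation}\label{eq:eps}
\eps\equiv{\Pr}_0(\beta\ge q)+{\Pr}_1(\beta<q)=\mathbb E\min\Big\{\frac{\beta}{q},\frac{1-\beta}{1-q}\Big\}.
\end{equation}

\paragraph{Motivated beliefs.}
Suppose that $p_1\ne p_2$, and let $\hp\in(0,1)$ be the \emph{public belief}, which is based on the platforms alone. An \emph{outcome} is a pair $x=(x_0,x_1)$, where $x_\omega$ is the probability that policy~1 wins in state $\omega$. A voter chooses a weight $m\in[0,\infty]$ for her signal and believes
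\[
\pi(m)=\frac{\hp e^{ms}}{\hp e^{ms}+1-\hp}.
\]
Bayesian updating is $m=1$; in Denter's notation, $m=\tilde\mu/\mu$. If she expects policy~1 with probability $\kappa$, her anticipatory utility is
\begin{equation}\label{eq:AU}
AU(\pi,\kappa)=-\kappa[\pi\Delta+1-\pi]-(1-\kappa)\pi(\Delta+b)=-\kappa+(1+b)(\kappa-\tk)\pi,
\end{equation}
where $\tk\equiv(b+\Delta)/(1+b)$. The weight $m$ costs $C(m)$.

\begin{assume}
Distortions are either \emph{costless}, $C\equiv0$, or \emph{costly}, meaning that $C:[0,\infty]\to[0,\infty]$ is continuous and vanishes exactly at $m=1$.
\end{assume}

This covers Denter's baseline and his cognitive costs. We do not assume convexity.

As in his model, a voter takes $\kappa$ as given when she chooses $m$, and $\kappa$ must be correct given her belief. Formally, when the outcome $x$ is expected, a belief $\pi$ is \emph{stable} if $\pi=\pi(m)$ for some $m$ that maximizes $AU(\pi(\cdot),\kappa)-C(\cdot)$, with $\kappa=\pi x_1+(1-\pi)x_0$ held fixed. If $\kappa=\tk$, she has nothing to gain from distortion, and we require $m=1$.

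Stable beliefs and sincere votes produce a vote share $v_\omega$ for policy~1 in state $\omega$. Voters with the same signal need not behave alike. Let $X(\hp)$ be the set of outcomes $x$ which, when expected, can produce vote shares such that
\begin{equation}\label{eq:maj}
x_\omega=1\ \text{ if }v_\omega>\ot,\qquad x_\omega=0\ \text{ if }v_\omega<\ot .
\end{equation}
Certainty cannot be distorted, so $X(0)=\{(0,0)\}$ and $X(1)=\{(1,1)\}$.

Under \eqref{eq:maj}, an exact tie may be resolved by any lottery, as in \citet{SZ}, whereas Denter uses a fair coin. This makes our statements about all equilibria stronger, but some of our constructions use the extra freedom. Corollary~\ref{cor:gauss} and Section~\ref{sec:robust} show that the main conclusion does not rest on it.

\paragraph{Equilibrium.}
A strategy maps a candidate's type to a probability of proposing policy~1. Call the two divergent platform pairs $A=(1,0)$ and $B=(0,1)$. An \emph{equilibrium} consists of two strategies, public beliefs $\hp^A,\hp^B$, and outcomes $x^A\in X(\hp^A)$ and $x^B\in X(\hp^B)$. Strategies must be optimal, and public beliefs must obey Bayes' rule on the equilibrium path. An equilibrium is \emph{pooling} if there is one policy that both candidates propose with probability one. \emph{Inaction} is pooling on policy~0.

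Off-path beliefs are unrestricted unless we say otherwise. They are \emph{passive} if they equal $q$. With fallible candidates, they are \emph{consistent} if voters apply Bayes' rule after replacing the strategy of each candidate who has chosen an unused platform by some strategy that uses it. Thus a deviation cannot reveal more than the deviator knows.

\section{Equilibrium}\label{sec:eq}

We study the voting stage first, then the candidates' incentives, and finally the whole game.

\subsection{Voter Behavior}

A voter can dismiss her signal or exaggerate it, but she cannot reverse it. This restricts the outcomes for every cost function. Let
\[
\Lambda\equiv\{x\in[0,1]^2:\ x_0=0\ \text{ or }\ x_1=1\}.
\]
The componentwise order ranks any two elements of $\Lambda$.

\begin{lemma}\label{lem:vote}
For every $\hp$, $X(\hp)\subseteq\Lambda$. If signals are regular, every $x\in X(\hp)$ satisfies
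\begin{equation}\label{eq:M}
\hp>\tp\ \Rightarrow\ x_1=1,\qquad\qquad \hp<\tp\ \Rightarrow\ x_0=0 .
\end{equation}
\end{lemma}

With costless distortions we can say more. Voters are \emph{in denial} if those with $s>0$ believe $\hp$ and those with $s<0$ believe $0$. Let $D(\hp)$ be the set of outcomes that \eqref{eq:maj} then allows. Under denial, $v_\omega\le\alpha_\omega$. The vote shares are $(0,0)$ if $\hp<\tp$ and $(\alpha_0,\alpha_1)$ if $\hp>\tp$. If $\hp=\tp$, they can be $(r\alpha_0,r\alpha_1)$ for any $r\in[0,1]$.

For the boundary case $\Delta=1$ we also need the lowest public belief at which Bayesian voters can elect policy~1 in the mild state:
\[
\pi^*\equiv\min\Big\{\pi\in(0,1):\ P_0\Big(s\ge\ln\frac{1-\pi}{b\pi}\Big)\ge\ot\Big\}.
\]

\begin{lemma}\label{lem:free}
Let $C\equiv0$ and $\hp\in(0,1)$.
\begin{enumerate}
\item[(a)] If $\Delta>1$, then $X(\hp)=D(\hp)$.
\item[(b)] If $\Delta=1$, then $X(\hp)$ and $D(\hp)$ agree except possibly at $(1,1)$, and $(1,1)\in X(\hp)$ if and only if $\hp\ge\pi^*$.
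\item[(c)] If $\Delta<1$, then $X(\hp)$ contains $(0,0)$ if $\hp\le\tp$. It contains $(0,1)$ if $\alpha_0\le\ot\le\alpha_1$. It contains $(1,1)$ if $\hp\ge\tp$ or $\alpha_0\ge\ot$.
\end{enumerate}
\end{lemma}

\subsection{Candidates}

Let $\rho_\omega$ and $\tau_\omega$ be the probabilities that candidates 1 and 2 propose policy~1 in state $\omega$. In that state, switching from policy~0 to policy~1 raises their winning probabilities by
\begin{equation}\label{eq:g}
g_1(\omega)=(1-\tau_\omega)x^A_\omega+\tau_\omega x^B_\omega-\ot,\qquad
g_2(\omega)=\rho_\omega x^A_\omega+(1-\rho_\omega)x^B_\omega-\ot .
\end{equation}
Type $\beta$ of candidate $i$ therefore gains $G_i(\beta)=\beta g_i(1)+(1-\beta)g_i(0)$. A \emph{cutoff strategy} proposes policy~1 if $\beta>\gamma$ and policy~0 if $\beta<\gamma$, for some $\gamma\in[0,1]$.

By Lemma~\ref{lem:vote}, $x^A$ and $x^B$ are ranked. From now on we label the candidates so that $x^A\ge x^B$. If the electorate favors anybody, it then favors candidate~1.

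\begin{lemma}\label{lem:cand}
In every equilibrium, $\tau_1\ge\tau_0$. If \eqref{eq:M} holds and $q\ne\tp$, candidate 2 uses a cutoff strategy.
\end{lemma}

\subsection{Equilibrium Policy Platforms}

The likelihood ratio that moves the prior to $\tp$ is $\lambda\equiv(1-q)/(bq)$. Define
\[
K\equiv\frac{8\max\{\lambda,1/\lambda\}}{\min\{q,1-q\}} .
\]
The following is our main result.

\begin{prop}\label{prop:main}
Let signals be regular and $q\ne\tp$. For every $\Delta>0$ and every cost function:
\begin{enumerate}
\item[(a)] In every equilibrium that is not pooling, and in each state, the probability that at least one candidate proposes the wrong policy is at most $K\eps$.
\item[(b)] If candidates are fallible and $K\eps<1$, there is a symmetric equilibrium in cutoff strategies in which all four platform pairs have positive probability. In place of $K\eps<1$ it suffices that
\begin{equation}\label{eq:range}
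\Pr\big(\beta>\max\{\ot,\tp\}\big)>0\quad\text{and}\quad\Pr\big(\beta<\min\{\ot,\tp\}\big)>0 .
\end{equation}
\item[(c)] If candidates are perfectly informed, the platforms $(\omega,\omega)$ are an equilibrium with off-path belief $\tp$.
\end{enumerate}
\end{prop}

To see the logic, suppose that well-informed candidates propose policy~1, but often fail to do so when it is needed. A disagreement is then far more likely in the severe state, so the public belief exceeds $\tp$. A voter who dismisses her alarming signal falls back on this belief and still supports policy~1. In the severe state such voters are a majority, so the candidates' caution was not optimal. In equilibrium, candidates can be only as cautious as is needed to make their proposal credible. When they rarely err, little caution is needed.

Setting $\eps=0$ in part (a) leaves three possible platform profiles. Passive beliefs select among them as follows.

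\begin{prop}\label{prop:passive}
Let signals be regular, candidates perfectly informed, off-path beliefs passive and $C\equiv0$. Allowing for asymmetric and mixed strategies, the equilibrium platforms are exactly the following.
\begin{enumerate}
\item[(a)] If $q<\tp$: $(0,0)$ for every $\Delta$, and $(\omega,\omega)$ if $\Delta<1$.
\item[(b)] If $q>\tp$: $(\omega,\omega)$ for every $\Delta$, and $(1,1)$ if $\Delta<1$, or if $\Delta=1$ and $q\ge\pi^*$.
\end{enumerate}
\end{prop}

Denter's Proposition~3 is part (a) for symmetric strategies and sufficiently precise Gaussian signals.

The prior $q=\tp$ has to be excluded from Proposition~\ref{prop:main}. At this prior, with $C\equiv0$ and $\Delta<1$, Lemma~\ref{lem:free} allows $x^A=(1,1)$ and $x^B=(0,0)$. The candidates then play matching pennies, and it is an equilibrium for both to toss a fair coin, however well informed they are.

By Proposition~\ref{prop:main}(b), the uniqueness of inaction for $\Delta\ge1$ is lost when candidates are slightly fallible. Sometimes the new equilibrium is very simple.

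\begin{coroll}\label{cor:gauss}
Let signals be regular, $C\equiv0$, $b\ge1$ and $q<\tp$. Suppose each candidate observes $\omega$ plus Gaussian noise of any positive variance. For every $\Delta$, it is an equilibrium for each candidate to propose policy~1 if and only if $\beta>\ot$. Whenever the platforms differ, the correct policy wins a strict majority.
\end{coroll}

When is inaction unavoidable, if beliefs need not be passive? The next result answers this for every prior and without regularity.

\begin{prop}\label{prop:inevitable}
Let candidates be fallible, off-path beliefs consistent and $C\equiv0$. Define $\theta$ by the table
\begin{center}
\begin{tabular}{lccc}
\toprule
 & $\alpha_1<\ot$ & $\alpha_0<\ot\le\alpha_1$ & $\alpha_0\ge\ot$\\
\midrule
$\Delta>1$ & $1$ & $\max\{\ot,\tp\}$ & $\tp$\\[3pt]
$\Delta<1$ & $\tp$ & $\min\{\ot,\tp\}$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
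For $\Delta=1$, let $\theta$ be the smaller of $\pi^*$ and the entry for $\Delta>1$. If $\Pr(\beta\ge\theta)=0$, an equilibrium exists and every equilibrium is inaction. If $\Pr(\beta\ge\theta)>0$, there is an equilibrium in which policy~1 is proposed with positive probability.
\end{prop}

In the upper left cell, inaction is unavoidable however accurate the candidates are. Most voters receive reassuring news even in the severe state and treat it as conclusive, so no platform can persuade them. In every other cell, it is enough that a candidate is sometimes sufficiently confident.

\section{Discussion and Implications}\label{sec:disc}

\subsection{Trust in Government}

In Denter's account, trust is the expectation that policy will match the state, and it can produce good policy only if $\Delta<1$. When candidates are fallible, this threshold still matters, but it governs the order of magnitude of a small error.

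\begin{coroll}\label{cor:rate}
Let signals be regular, $C\equiv0$ and $q<\tp$. Suppose each candidate has a binary signal that is wrong with probability $\eps/2$ in each state, where $\eps>0$ is small. If $\Delta<1$, some equilibrium enacts the wrong policy with probability $\eps^2/4$. If $\Delta>1$, every non-pooling equilibrium enacts it with probability at least $\eps/16$ in the severe state.
\end{coroll}

In particular, the linear rate in Proposition~\ref{prop:main} cannot be improved.

Inaction can remain an equilibrium, but it needs a specific kind of distrust. Let signals be regular and $\Pr(\beta>\ot)>0$. By \eqref{eq:M}, inaction requires that a surprise proposal of policy~1 leave the public belief at or below $\tp$. Yet by Lemma~\ref{lem:vote}, whenever this deviation weakly pays in the mild state, it strictly pays in the severe one. With perfectly informed candidates, the reasoning of \citet{BS} and \citet{CK} therefore attributes it to the severe state, in which case it wins.

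Denter motivates passive beliefs by the presence of ideological candidates, which is a different perturbation from ours. Which prediction applies depends on whether voters put a disagreement down to ideology or to information.

\subsection{The Importance of Rhetoric}

Suppose that alarming rhetoric raises the perceived $\Delta$ from below one to above one. In the setting of Proposition~\ref{prop:inevitable} with regular signals, this raises $\theta$ from $\min\{\ot,\tp\}$ to $\max\{\ot,\tp\}$. It can therefore make inaction unavoidable only if the candidates' strongest evidence leads to a posterior between these two numbers. Rhetoric is more dangerous if $\alpha_1<\ot$, for instance because the damage is at first visible only to a minority. Then $\theta$ jumps from $\tp$ to $1$.

\section{Extensions}\label{sec:ext}

\subsection{Costly Distortions under Passive Beliefs}

\citet{Denter} discusses one cognitive cost function for $\Delta>1$. His threshold structure in fact extends to all costly distortions and all $\Delta$.

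\begin{prop}\label{prop:cost}
Let signals be regular, $q<\tp$, candidates perfectly informed, off-path beliefs passive and distortions costly. There are thresholds $0\le\Delta_I\le\Delta_E\le\infty$ such that $(0,0)$ is an equilibrium if and only if $\Delta\ge\Delta_I$, and $(\omega,\omega)$ is an equilibrium if and only if $\Delta\le\Delta_E$. No other platforms occur in equilibrium.
\end{prop}

\subsection{Noisy Elections and Skewed Signals}\label{sec:robust}

Exact ties are a special feature of a continuum of voters. If the count is subject to a small random shock, policy~1 instead wins with a probability $H(v_\omega)$ that is continuous in its vote share. The main result is unaffected. In the catastrophic case it also needs only half of regularity.

\begin{prop}\label{prop:robust}
Parts (a) and (b) of Proposition~\ref{prop:main} remain true after either of the following changes.
\begin{enumerate}
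\item[(a)] Rule \eqref{eq:maj} is replaced by $x_\omega=H(v_\omega)$, where $H:[0,1]\to[0,1]$ is continuous and nondecreasing, $H(\alpha_0)=0$ and $H(\alpha_1)=1$.
\item[(b)] Regularity is weakened to $\alpha_1>\ot$, while $C\equiv0$ and $\Delta>1$.
\end{enumerate}
\end{prop}

For catastrophic losses, costless distortions and accurate but fallible candidates, the dividing line is thus $\alpha_1=\ot$. Below it, inaction is unavoidable. Above it, a nearly efficient equilibrium exists.

\section{Conclusion}\label{sec:concl}

A voter who dismisses alarming evidence falls back on what the campaign has told her. If candidates are well informed and most voters' signals point in the right direction, this is enough to support nearly efficient policy, however large the catastrophe.

Two questions remain open. With costly distortions we have a sufficient condition for inaction to be avoidable, but no exact counterpart of Proposition~\ref{prop:inevitable}. We have also assumed that candidates err independently. If they rely on the same advisers, a disagreement carries different information, and our bound does not apply as it stands.

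\appendix
\section{Mathematical Appendix}

\subsection{Proof of Lemma~\ref{lem:vote}}

The cases $\hp\in\{0,1\}$ are immediate. Let $\hp\in(0,1)$. Fix any expected outcome $x$, correct or not, together with stable beliefs and sincere votes. We claim that
\[
\text{(i) all voters with $s<0$ vote for 0,}\quad\text{or}\quad\text{(ii) all voters with $s>0$ vote for 1.}
\]
We have $\pi(m)\le\hp$ for $s<0$ and $\pi(m)\ge\hp$ for $s>0$. So (i) holds if $\hp<\tp$, and (ii) holds if $\hp>\tp$.

If $\hp=\tp$, a voter can violate (i) or (ii) only by choosing $m=0$. All voters who choose $m=0$ have the same $\kappa=\hp x_1+(1-\hp)x_0$. If $\kappa=\tk$, the choice $m=0$ is ruled out. If $\kappa<\tk$, then by \eqref{eq:AU} a voter with $s<0$ strictly prefers $m=1$ to $m=0$. If $\kappa>\tk$, the same is true of a voter with $s>0$. This proves the claim.

Recall that $dP_1=e^sdP_0$. Under (i), either $v_1>v_0$ or $v_0=v_1=0$. Under (ii), either $v_1>v_0$ or $v_0=v_1=1$. Hence $v_0\ge\ot$ implies $v_1>\ot$, and every outcome that \eqref{eq:maj} allows for these vote shares lies in $\Lambda$. Finally, (i) gives $v_0\le\alpha_0$ and (ii) gives $v_1\ge\alpha_1$. For regular signals this yields \eqref{eq:M}. \qed

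\subsection{Proof of Lemma~\ref{lem:free}}

By \eqref{eq:AU}, a voter with $\kappa<\tk$ chooses the lowest feasible belief, which is her denial belief. A voter with $\kappa>\tk$ chooses the highest, which is $1$ if $s>0$ and $\hp$ if $s<0$.

(a) Here $\tk>1$, so the denial belief is the only stable one, whatever outcome is expected.

(b) Here $\tk=1$. If $x=(1,1)$, then $\kappa=\tk$ and all voters are Bayesian. This outcome satisfies \eqref{eq:maj} for some sincere votes if and only if $\hp\ge\pi^*$. Any other $x\in\Lambda$ has $x_0<1$. Then $\kappa=1$ requires $\pi=1$, which is incompatible with the required $m=1$. So $\kappa<\tk$, and the denial belief is the only stable one. The claim follows because $D(\hp)\subseteq\Lambda$.

(c) Here $0<\tk<1$. If $x=(0,0)$, voters are in denial, and all may vote for 0 when $\hp\le\tp$. If $x=(0,1)$, then $\kappa=\pi$. The belief $1$ is stable for $s>0$ and the belief $0$ is stable for $s<0$, which gives the shares $(\alpha_0,\alpha_1)$. If $x=(1,1)$, voters with $s>0$ believe $1$ and the others believe $\hp$. So $v_\omega\ge\alpha_\omega$, and all may vote for 1 when $\hp\ge\tp$. \qed

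\subsection{Proof of Lemma~\ref{lem:cand}}

We use two observations. First, $G_i$ is affine, so candidate $i$ uses a cutoff strategy unless $g_i(1)\le0\le g_i(0)$. Second, under a strategy $\varphi$, the probability of proposing policy~1 in state 1 exceeds that in state 0 by $\operatorname{Cov}(\varphi(\beta),\beta)/(q(1-q))$. For a cutoff strategy this is nonnegative, and it is positive if both platforms are used.

It remains to consider an equilibrium in which candidate 2 does not use a cutoff strategy. Then $g_2(1)\le0\le g_2(0)$. Since $x^A\ge x^B$, \eqref{eq:g} gives $x^B_1\le\ot\le x^A_0$. Both outcomes lie in $\Lambda$, so $x^B_0=0$ and $x^A_1=1$. Therefore
\[
g_2(1)\ge\rho_1-\ot,\qquad g_2(0)\le\rho_0-\ot,\qquad g_1(1)\ge\ot-\tau_1,\qquad g_1(0)\le\ot-\tau_0 .
\]
The first two inequalities give $\rho_1\le\ot\le\rho_0$. By the second observation, candidate 1 does not use a cutoff strategy either, so $g_1(1)\le0\le g_1(0)$. The last two inequalities now give $\tau_0\le\ot\le\tau_1$. This proves the first statement.

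It also follows that $\Pr_0(A)\ge\frac14\ge\Pr_1(A)$ and $\Pr_1(B)\ge\frac14\ge\Pr_0(B)$. Both pairs are thus on the path, and $\hp^A\le q\le\hp^B$. If \eqref{eq:M} holds, then $x^A_0>0$ and $x^B_1<1$ imply $\hp^B\le\tp\le\hp^A$. Hence $q=\tp$. \qed

\subsection{Proof of Proposition~\ref{prop:main}(a)}

Let $k=2/\min\{q,1-q\}\ge4$ and $\eta=\max\{\lambda,1/\lambda\}\,k\eps$, so that $K\eps=4\eta$. We may assume $\eta<\frac14$, since the claim is otherwise trivial. In particular, $\eps<\ot$.

\paragraph{Preliminaries.}
By \eqref{eq:M} and Bayes' rule, for $J\in\{A,B\}$,
\begin{equation}\label{eq:LR}
x^J_1<1\ \Rightarrow\ {\Pr}_1(J)\le\lambda{\Pr}_0(J),\qquad
x^J_0>0\ \Rightarrow\ {\Pr}_1(J)\ge\lambda{\Pr}_0(J).
\end{equation}
This is also true off the path, where both probabilities vanish.

The type has density $\beta/q$ in state 1 and $(1-\beta)/(1-q)$ in state 0, relative to its unconditional distribution. For $\beta\le\frac23$, the first density is at most $k$ times the smaller of the two. So \eqref{eq:eps} gives $\Pr_1(\beta\le\frac23)\le k\eps$, and likewise $\Pr_0(\beta\ge\frac13)\le k\eps$. Since $|g_i|\le\ot$, the inequality $g_i(1)\ge\frac14$ implies $G_i(\beta)>0$ for $\beta>\frac23$. Similarly, $g_i(0)\le-\frac14$ implies $G_i(\beta)<0$ for $\beta<\frac13$. Hence
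\begin{equation}\label{eq:BR}
g_i(1)\ge\tfrac14\ \Rightarrow\ {\Pr}_1(p_i=0)\le k\eps,\qquad
g_i(0)\le-\tfrac14\ \Rightarrow\ {\Pr}_0(p_i=1)\le k\eps .
\end{equation}

A strategy with cutoff $\gamma\le q$ has $\Pr_1(p_i=0)\le\eps$, by \eqref{eq:eps}. A strategy with cutoff $\gamma\ge q$ has
\begin{equation}\label{eq:cut}
{\Pr}_0(p_i=1)\le\eps\qquad\text{and}\qquad{\Pr}_0(p_i=1)\le2\eps\,{\Pr}_1(p_i=1).
\end{equation}
For the second inequality, note that $\{p_i=1\}$ is an upper tail of $\{\beta\ge q\}$. If it has positive probability, its likelihood ratio is at least that of $\{\beta\ge q\}$, which is at least $(1-\eps)/\eps$.

Now take a non-pooling equilibrium. By Lemma~\ref{lem:cand}, candidate 2 uses a cutoff strategy. The rest of the proof uses only \eqref{eq:g}, the facts above, and the ranking $x^A\ge x^B$ in $\Lambda$. All of these are preserved if we exchange the names of the two states and of the two policies. This replaces $q$ by $1-q$, $\lambda$ by $1/\lambda$, $x^A$ by $(1-x^B_1,1-x^B_0)$ and $x^B$ by $(1-x^A_1,1-x^A_0)$. We may therefore assume that candidate 2's cutoff is at least $q$. Then $\tau_0\le\eps$ and $\tau_0\le2\eps\tau_1$.

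\paragraph{Step 1: $1-\rho_1\le\eta$.}
If $x^B_1=1$, then $x^A_1=1$ and $g_1(1)=\ot$, so \eqref{eq:BR} applies.

If $x^B_1<1$ and $\tau_1>0$, then \eqref{eq:LR} gives $(1-\rho_1)\tau_1\le\lambda\tau_0\le2\lambda\eps\tau_1$. So $1-\rho_1\le2\lambda\eps\le\eta$.

Finally, suppose $\tau_1=0$. Then $\tau_0=0$ and $g_1(\omega)=x^A_\omega-\ot$. If $x^A_1=1$, then \eqref{eq:BR} applies again. Otherwise $x^A_0=0$, so candidate 1 uses a cutoff strategy and $\rho_0\le k\eps$. This implies $\rho_0\le2k\eps\rho_1$: use \eqref{eq:cut} if her cutoff is at least $q$, and $\rho_1\ge1-\eps\ge\ot$ if it is not. By \eqref{eq:LR}, $\rho_1\le\lambda\rho_0\le2\eta\rho_1$. Hence $\rho_1=\rho_0=0$ and the equilibrium is pooling, a contradiction.

\paragraph{Step 2: $1-\tau_1\le2\eta$ and $\rho_0\le2\eta$.}
By Step 1, $\rho_1\ge\frac34$.

If $x^A_1<1$, then $x^A_0=x^B_0=0$, so $g_1(0)=-\ot$ and $\rho_0\le k\eps$. By \eqref{eq:LR}, $\rho_1(1-\tau_1)\le\lambda\rho_0\le\eta$. So $1-\tau_1\le2\eta$.

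If $x^A_1=1$, then $g_2(1)\ge\rho_1-\ot\ge\frac14$, so $1-\tau_1\le k\eps$. If moreover $x^A_0=0$, then $\rho_0\le k\eps$ as before. If instead $x^A_0>0$, then \eqref{eq:LR} gives $\lambda\rho_0(1-\tau_0)\le1-\tau_1\le k\eps$. So $\rho_0\le2\eta$.

\medskip
Thus both $\rho_0+\tau_0$ and $(1-\rho_1)+(1-\tau_1)$ are at most $4\eta=K\eps$. \qed

\subsection{Stable Beliefs under Costly Distortions}

The remaining parts of Proposition~\ref{prop:main} need the following facts. We use the theorem of \citet{Tarski} in the form that a nondecreasing map of a compact interval into itself has a fixed point.

\begin{lemma}\label{lem:costly}
Let distortions be costly, $\hp\in(0,1)$, and let $x\in\Lambda$ be the expected outcome. Then every voter has a stable belief. Among the pairs of vote shares that stable beliefs and sincere votes can produce, there are a smallest pair $v^-$ and a largest pair $v^+$, and every point on the segment between them can be produced. Both are nondecreasing in $x$ and nonincreasing in $\Delta$. As functions of $(\hp,x,\Delta)$, $v^-$ is lower semicontinuous and $v^+$ is upper semicontinuous.
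\end{lemma}

\begin{proof}
Fix $s\neq0$. Let $R(z)$ be the set of beliefs $\pi(m)$ such that $m$ maximizes $z\pi(m)-C(m)$ on $[0,\infty]$. By compactness and continuity, $R(z)$ is nonempty and has a closed graph in $(z,s,\hp)$. Adding two optimality inequalities shows that $z<z'$ implies $\max R(z)\le\min R(z')$. At $z=0$ the only maximizer is $m=1$. So $\pi$ is stable if and only if $\pi\in R(z(\pi))$, where
\[
z(\pi)=(1+b)\big(\pi x_1+(1-\pi)x_0\big)-b-\Delta .
\]
Since $x_1\ge x_0$, the map $\pi\mapsto\max R(z(\pi))$ is nondecreasing and has a fixed point. The set $\Pi(s)$ of stable beliefs is therefore nonempty, and it has a closed graph in $(s,\hp,x,\Delta)$.

Let $\pi$ be stable. If we raise $x$ or lower $\Delta$, the new map $\max R(z(\cdot))$ sends $[\pi,1]$ into itself, so there is a new stable belief in $[\pi,1]$. If we lower $x$ or raise $\Delta$, the same argument applies to $\min R(z(\cdot))$ on $[0,\pi]$. Hence $\max\Pi(s)$ and $\min\Pi(s)$ are nondecreasing in $x$ and nonincreasing in $\Delta$.

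The extreme vote shares are $v^-_\omega=P_\omega(\min\Pi(s)>\tp)$ and $v^+_\omega=P_\omega(\max\Pi(s)\ge\tp)$. By the closed graph, $\min\Pi$ is lower and $\max\Pi$ is upper semicontinuous. These events are thus measurable, and Fatou's lemma gives the semicontinuity of $v^\pm$. To produce the segment, split the voters at each signal in a fixed proportion between the two extreme behaviors.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}(b) and (c)}\label{app:exist}

We first check that $K\eps<1$ implies \eqref{eq:range}. For $\beta\le\max\{\ot,\tp\}$, the ratio of $\beta/q$ to $(1-\beta)/(1-q)$ is at most $\max\{(1-q)/q,\lambda\}\le K$. If this held almost surely, \eqref{eq:eps} would give $1=\mathbb E[\beta/q]\le K\eps$. The other half of \eqref{eq:range} is symmetric.

\paragraph{A curve of strategies.}
Describe a cutoff strategy by its cutoff $\gamma$ and its unconditional probability $t$ of proposing policy~1. Those that use both platforms form the connected curve
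\[
\Gamma=\{(\gamma,t):\ \Pr(\beta>\gamma)\le t\le\Pr(\beta\ge\gamma),\ 0<t<1\}.
\]
Candidates are fallible, so $\gamma,\rho_0,\rho_1\in(0,1)$ on $\Gamma$. The strategies are nested, so $\rho_0$ and $\rho_1$ are continuous in $t$. If both candidates use the same point of $\Gamma$, all four platform pairs occur. The public belief after $A$ or $B$ is then continuous on $\Gamma$ and is given by
\begin{equation}\label{eq:odds}
\frac{\hp}{1-\hp}=\frac{q}{1-q}\cdot\frac{\rho_1}{\rho_0}\cdot\frac{1-\rho_1}{1-\rho_0}.
\end{equation}
Let $\underline\beta$ and $\overline\beta$ be the endpoints of the support of $\beta$. The product of the first two factors is the odds of $\mathbb E[\beta\mid p_i=1]$, and the third factor tends to one as $t\to0$. Hence $\hp$, like $\gamma$, tends to $\overline\beta$ as $t\to0$. In the same way, both tend to $\underline\beta$ as $t\to1$.

Define the continuous map $x(\cdot):(0,1)\to\Lambda$ by
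\[
x(\gamma)=\Big(0,\frac1{2\gamma}\Big)\ \text{ if }\gamma\ge\ot,\qquad
x(\gamma)=\Big(\frac{1-2\gamma}{2-2\gamma},1\Big)\ \text{ if }\gamma\le\ot .
\]
If $x^A=x^B=x(\gamma)$, then $G_i(\beta)=(\beta-\gamma)(x_1(\gamma)-x_0(\gamma))$, so the cutoff $\gamma$ is optimal. It suffices to find a point of $\Gamma$ with $x(\gamma)\in X(\hp)$.

\paragraph{Costless distortions.}
This case uses only $\alpha_0<\ot\le\alpha_1$, $\underline\beta<\ot$ and $\overline\beta>\max\{\ot,\tp\}$. Start from the strategy that proposes policy~1 if and only if $\beta\ge\ot$. Here $x(\gamma)=(0,1)$. If $\Delta<1$ or $\hp\ge\tp$, this outcome is in $X(\hp)$ by Lemma~\ref{lem:free}.

Otherwise, move along $\Gamma$ toward $t=0$ until $\hp=\tp$. At that point $\gamma\ge\ot$. Voters are in denial, and we let a fraction $1/(2\alpha_1)$ of those with $s>0$ vote for policy~1. Then $v_0<v_1=\ot$. So $X(\tp)$ contains every outcome $(0,y)$, including $x(\gamma)$.

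\paragraph{Costly distortions.}
At each point of $\Gamma$, evaluate $v^\pm$ at $(\hp,x(\gamma),\Delta)$ and set
\[
S=x_0(\gamma)+x_1(\gamma),\qquad S^-=\#\{\omega:v^-_\omega>\ot\},\qquad S^+=\#\{\omega:v^+_\omega\ge\ot\}.
\]
By Lemma~\ref{lem:costly}, the sets $\{S\le S^+\}$ and $\{S\ge S^-\}$ are closed in $\Gamma$. They cover $\Gamma$ because $S^-\le S^+$. Near $t=0$ we have $\gamma>\ot$ and $\hp>\tp$, so $v^+_1\ge\alpha_1>\ot$ and $S\le1\le S^+$. Near $t=1$ we have $\gamma<\ot$ and $\hp<\tp$, so $v^-_0\le\alpha_0<\ot$ and $S\ge1\ge S^-$. Both sets are thus nonempty. Since $\Gamma$ is connected, some point has $S^-\le S\le S^+$.

At this point, move the vote shares along the segment from $v^-$ to $v^+$. The sums $y_0+y_1$ of the outcomes $y$ allowed by \eqref{eq:maj} cover $[S^-,S^+]$. So one such $y$ has $y_0+y_1=S$. The proof of Lemma~\ref{lem:vote} did not require the expected outcome to be correct, and it shows that $y\in\Lambda$. An element of $\Lambda$ is determined by the sum of its coordinates. Hence $y=x(\gamma)$, and $x(\gamma)\in X(\hp)$. This proves (b).

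\paragraph{Part (c).}
Let $\hp=\tp$ and $x=(0,1)$. Stable beliefs exist, by the proof of Lemma~\ref{lem:free} or by Lemma~\ref{lem:costly}. They are at least $\tp$ for $s>0$ and at most $\tp$ for $s<0$. Voting according to the sign of $s$ is therefore sincere, and $(0,1)\in X(\tp)$. With this outcome, $G_i(\beta)=\beta-\ot$, so proposing $\omega$ is optimal. \qed

\subsection{Proof of Proposition~\ref{prop:passive}}\label{app:passive}

By Proposition~\ref{prop:main}(a) with $\eps=0$, the platforms are $(0,0)$, $(\omega,\omega)$ or $(1,1)$. So $A$ and $B$ are off the path, and $\hp^A=\hp^B=q$. By \eqref{eq:g}, these three profiles are equilibria if and only if $X(q)$ contains an outcome with, respectively,
\[
x_1\le\ot,\qquad\qquad x_0\le\ot\le x_1,\qquad\qquad x_0\ge\ot .
\]
So far the argument holds for every cost function. Now apply \eqref{eq:M} and Lemma~\ref{lem:free}.

If $q<\tp$, all outcomes in $X(q)$ have $x_0=0$, and $(0,0)$ is among them. It is the only one if $\Delta\ge1$, whereas $(0,1)\in X(q)$ if $\Delta<1$.

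If $q>\tp$, all outcomes in $X(q)$ have $x_1=1$, and $(0,1)$ is among them. If $\Delta<1$, or if $\Delta=1$ and $q\ge\pi^*$, then $(1,1)\in X(q)$. Otherwise $X(q)=\{(0,1)\}$. \qed

\subsection{Proof of Corollary~\ref{cor:gauss}}

For some $d>0$, a candidate's log-likelihood ratio is normal with mean $(2\omega-1)d^2/2$ and variance $d^2$. Since $q<\tp\le\ot$, we have $c\equiv\ln\frac{1-q}{q}>0$. Put $z_\pm=d/2\pm c/d$, and let $\Phi$ and $\phi$ be the standard normal distribution and density. The stated strategy has $\rho_1=\Phi(z_-)$ and $\rho_0=\Phi(-z_+)$. Since $\phi(z_-)/\phi(z_+)=e^c$, equation \eqref{eq:odds} becomes
\[
\frac{\hp}{1-\hp}=\frac{h(z_-)}{h(z_+)},\qquad h\equiv\frac{\Phi(1-\Phi)}{\phi}.
\]
The function $h$ is even. For $z>0$ we have $h'=-zw/\phi$, where $w=\phi\,(2\Phi-1)/z-\Phi(1-\Phi)$. Now $w(z)\to0$ as $z\to\infty$, and
\[
w'(z)=\frac{\phi(z)}{z^2}\Big(2z\phi(z)-\int_{-z}^{z}\phi\Big)<0 .
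\]
So $w>0$, and $h$ is strictly decreasing on $[0,\infty)$. Because $|z_-|<z_+$, we get $\hp>\ot\ge\tp$. By Lemma~\ref{lem:free}, $(0,1)\in X(\hp)$ for every $\Delta$, with vote shares $(\alpha_0,\alpha_1)$. Given this outcome, the cutoff $\ot$ is optimal. \qed

\subsection{Proof of Proposition~\ref{prop:inevitable}}

Candidates are fallible and beliefs are consistent, so all public beliefs lie in $(0,1)$.

\paragraph{The case $\Pr(\beta\ge\theta)=0$.}
Call an outcome \emph{losing} if $\beta x_1+(1-\beta)x_0<\ot$ almost surely. We claim that every $x\in X(\hp)$ is losing when $\hp<\theta$.
\begin{itemize}
\item Let $\Delta>1$, so that voters are in denial. If $\alpha_1<\ot$ or $\theta=\tp$, then $x=(0,0)$. Otherwise $\theta=\ot$ and $\alpha_0<\ot$. Then $x_0=0$ and $\beta<\ot$, so $x$ is losing.
\item Let $\Delta=1$. Then $\hp<\pi^*$ rules out $(1,1)$, and the previous case applies.
\item Let $\Delta<1$. Then $\hp<\theta\le\tp$, so voters with $s<0$ vote for 0 and $v_\omega\le\alpha_\omega$. In the left column of the table, $x=(0,0)$. In the middle column, $x_0=0$ and $\beta<\ot$. The right column cannot occur, because there $\theta=0$.
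\end{itemize}

Consider any equilibrium. The belief based on candidate 1's platform alone is a conditional mean of $\beta$, whether or not that platform is a deviation. It is therefore below $\theta$.

Suppose candidate 2 always proposes policy~1. Her platform in $B$ is then uninformative, so $\hp^B<\theta$ and $x^B$ is losing. By \eqref{eq:g}, $g_1(\omega)=x^B_\omega-\ot$, so candidate 1 always proposes policy~0. But then $g_2(\omega)=x^B_\omega-\ot$ as well, and candidate 2 would deviate.

So candidate 2 sometimes proposes policy~0. By Lemma~\ref{lem:cand}, this platform has likelihood ratio $(1-\tau_1)/(1-\tau_0)\le1$. Hence $\hp^A<\theta$ and $x^A$ is losing. Since $g_i(\omega)\le x^A_\omega-\ot$, both candidates always propose policy~0.

For existence, note that $q<\theta$ and that passive beliefs are consistent under inaction. So any element of $X(q)$ supports inaction. If $q\le\tp$, then $(0,0)\in X(q)$. If $q>\tp$, then $\theta>\tp$, which requires $\Delta\ge1$ and $\alpha_0<\ot$. In that case $X(q)\supseteq D(q)\neq\emptyset$.

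\paragraph{The case $\Pr(\beta\ge\theta)>0$.}
We begin with a general construction. Suppose that $\Pr(\beta\ge\theta')>0$ and that $(1,1)\in X(\hp)$ for all interior $\hp\ge\theta'$. Then pooling on policy~1 is an equilibrium, with deviations attributed to the types $\beta\ge\theta'$. By Lemma~\ref{lem:free}, we may take
\begin{itemize}
\item $\theta'=\tp$ if $\Delta<1$, or if $\Delta>1$ and $\alpha_0\ge\ot$;
\item $\theta'=0$ if $\Delta<1$ and $\alpha_0\ge\ot$;
\item $\theta'=\pi^*$ if $\Delta=1$.
\end{itemize}
Note that $\pi^*<1$, and that $\alpha_0\ge\ot$ implies $\pi^*\le\tp$. So only two cases remain, both with $\alpha_0<\ot\le\alpha_1$.

The first is $\Delta<1$ and $\Pr(\beta\ge\ot)>0$. Here $(0,1)\in X(\hp)$ for every interior $\hp$. It is then an equilibrium for both candidates to propose policy~1 if and only if $\beta\ge\ot$.

The second is $\Delta\ge1$ and $\Pr(\beta\ge\bar\theta)>0$, where $\bar\theta=\max\{\ot,\tp\}$. If $\beta\ge\ot$ almost surely, let both candidates always propose policy~1, attribute deviations to the types $\beta\ge\bar\theta$, and use the outcome $(0,1)$. If $\underline\beta<\ot$ and $\overline\beta>\bar\theta$, use the costless construction in Section~\ref{app:exist}.

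The last possibility is that $\underline\beta<\ot$ and that $\overline\beta=\bar\theta$ is an atom. Let candidate 1 propose policy~1 if and only if $\beta=\bar\theta$. Let candidate 2 never propose it, and treat her deviation as uninformative. Then $\hp^B<\hp^A=\bar\theta$. Take $x^A=(0,1/(2\bar\theta))$, which lies in $X(\bar\theta)$ as in Section~\ref{app:exist}, and take any $x^B\in D(\hp^B)$. If $\bar\theta=\tp$, then $x^B=(0,0)$. Otherwise $x^A=(0,1)$ and $x^B_0=0$. In both cases $x^B\le x^A$. Hence
\[
G_2(\beta)\le G_1(\beta)=\frac{\beta}{2\bar\theta}-\ot\le0,\qquad G_1(\bar\theta)=0,
\]
and both strategies are optimal. \qed

\subsection{Proof of Corollary~\ref{cor:rate}}

Take $\eps$ so small that $K\eps<\ot$, the low type is below $\frac13$ and the high type is above $\frac23$.

If $\Delta<1$, the outcome $(0,1)$ makes both candidates follow their signals. The wrong policy is then enacted exactly when both signals are wrong, which has probability $\eps^2/4$.

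Let $\Delta>1$ and take a non-pooling equilibrium. By Proposition~\ref{prop:main}(a), each candidate uses both platforms and $\tau_1\ge\ot$. Public beliefs are thus interior, so $x^A_0=x^B_0=0$ and low types propose policy~0. Hence $1-\rho_1\ge\eps/2$.

Suppose $x^B_1\ge\frac34$. Then $g_i(1)\ge\frac14$, so high types propose policy~1. This gives $\hp^B=q<\tp$ and $x^B=(0,0)$, a contradiction. So $x^B_1<\frac34$, and in the severe state policy~0 is enacted with probability at least $(1-\rho_1)\tau_1/4\ge\eps/16$. \qed

\subsection{Proof of Proposition~\ref{prop:cost}}

Since $q<\tp$, we have $v_0\le\alpha_0<\ot$ whatever outcome is expected. So all elements of $X(q)$ lie between $(0,0)$ and $(0,1)$. By Section~\ref{app:passive}, pooling on policy~1 is impossible.

The platforms $(\omega,\omega)$ require some $x\in X(q)$ with $x_1\ge\ot$, and hence with $v_1\ge\ot$. By Lemma~\ref{lem:costly}, this implies
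\[
v^+_1\big(q,(0,1),\Delta\big)\ge\ot .
\]
Conversely, this inequality gives $(0,1)\in X(q)$. In the same way, inaction is an equilibrium if and only if
\[
v^-_1\big(q,(0,0),\Delta\big)\le\ot .
\]
By Lemma~\ref{lem:costly}, the values of $\Delta$ that satisfy the first inequality form a relatively closed lower interval of $(0,\infty)$. Those that satisfy the second form a relatively closed upper interval. Let $\Delta_E$ be the supremum of the first (zero if it is empty), and let $\Delta_I$ be the infimum of the second (infinite if it is empty). Since $v^-_1(q,(0,0),\Delta)\le v^+_1(q,(0,1),\Delta)$, the two intervals cover $(0,\infty)$. So $\Delta_I\le\Delta_E$. \qed

\subsection{Proof of Proposition~\ref{prop:robust}}

The proof of Proposition~\ref{prop:main}(a) uses the voting stage only through $X(\hp)\subseteq\Lambda$ and \eqref{eq:M}. In each case we verify these two properties and then adapt Section~\ref{app:exist}.

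(a) In the proof of Lemma~\ref{lem:vote}, alternative (i) gives $H(v_0)=0$ and alternative (ii) gives $H(v_1)=1$. Both properties follow.

With costless distortions, the shares $(\alpha_0,\alpha_1)$ still give the outcome $(0,1)$. The shares $(r\alpha_0,r\alpha_1)$ give every outcome $(0,y)$ as $r$ ranges over $[0,1]$. This is all that the construction needs. With costly distortions, put $S^\pm=H(v^\pm_0)+H(v^\pm_1)$. These functions have the same semicontinuity and satisfy the same inequalities near the ends of $\Gamma$, so the argument is unchanged.

(b) The inclusion $X(\hp)\subseteq\Lambda$ does not need regularity. At interior public beliefs voters are in denial. So $\hp<\tp$ gives $x=(0,0)$, and $\hp>\tp$ gives $v_1=\alpha_1>\ot$. This is \eqref{eq:M}.

For existence, only the case $\alpha_0\ge\ot$ is new. At $\hp=\tp$, the choice $r=1/(2\alpha_1)$ gives every outcome $(0,y)$, and $r=1/(2\alpha_0)$ gives every outcome $(y,1)$. Hence $X(\tp)=\Lambda$. By \eqref{eq:range}, some point of $\Gamma$ has $\hp=\tp$, and this point is an equilibrium. \qed

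\end{document}
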